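\documentclass[12pt,a4paper]{amsart}
\usepackage[top=25mm, bottom=25mm, left=27mm, right=27mm]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbf{RP}}

\begin{document}

\title{A short proof of Qiu's theorems on polynomial orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu proved that the maximal $\infty$-step pro-nilfactor of a minimal system is a topological characteristic factor along polynomials. He deduced that in a totally minimal system a generic point has a dense orbit along any given independent family of polynomials.

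We give a short proof of both theorems. The open sets in a polynomial pattern are replaced one at a time, and a maximality argument reduces each replacement to the linear case. That case is proved from the Hales--Jewett theorem, so the characteristic factor theorem of Glasner, Huang, Shao, Weiss and Ye is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the two theorems and their history, and then describe the proof and its sources.

\subsection{Density problems}\

By an \emph{integer polynomial} we mean a polynomial $p\in\mathbb{Q}[n]$ with $p(\Z)\subset\Z$. Integer polynomials $p_1,\ldots,p_d$ are \emph{independent} if no non-trivial integer combination of them is constant. Frantzikinakis and Kra \cite{FK05} showed that in a totally ergodic system the multiple ergodic averages along independent polynomials converge to the product of the integrals.

A totally minimal system need not carry a totally ergodic measure, so the topological counterpart requires another argument. It was obtained for weakly mixing minimal systems by Huang, Shao and Ye \cite{HSY19}, for one quadratic polynomial by Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY}, and in general by Qiu \cite{Qiu}.

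\begin{Maintheorem}[Qiu]\label{thmA}
Let $(X,T)$ be totally minimal and let $p_1,\ldots,p_d$ be independent integer polynomials. Then for all $x$ in a dense $G_\delta$ subset of $X$,
\[
\overline{\{(T^{p_1(n)}x,\ldots,T^{p_d(n)}x):n\in\Z\}}=X^d .
\]
\end{Maintheorem}

\subsection{Topological characteristic factors}\

Topological characteristic factors were introduced by Glasner \cite{Gl94}. The main theorem of \cite{GHSWY} says that, up to almost one to one extensions, the maximal $\infty$-step pro-nilfactor $X_\infty=X/\RP^{[\infty]}(X)$ is characteristic along $n,2n,\ldots,dn$. Qiu derived Theorem \ref{thmA} from the following polynomial version.

\begin{Maintheorem}[Qiu]\label{thmB}
Let $(X,T)$ be minimal and let $\pi:X\to X_\infty$ be the quotient map. There is a commuting diagram of factor maps between minimal systems
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
X \ar[d]_{\pi} & X^* \ar[d]^{\pi^*} \ar[l]_{\sigma} \\
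X_\infty & X_\infty^* \ar[l]_{\tau}
}}
\end{equation}
with $\sigma,\tau$ almost one to one and $\pi^*$ open, which has the following property. If $p_1,\ldots,p_d$ are distinct non-constant integer polynomials vanishing at $0$, and $V_0,\ldots,V_d\subset X^*$ are open sets with $\bigcap_{i=0}^d\pi^*(V_i)\neq\emptyset$, then
\[
V_0\cap T^{-p_1(n)}V_1\cap\ldots\cap T^{-p_d(n)}V_d\neq\emptyset
\]
for infinitely many $n\in\N$.
\end{Maintheorem}

Theorem \ref{thmB} has since been refined and extended in \cite{HSY23,YY,GKLMRR,WY,Kou,Al2}. The later arguments known to us either take it as an input, as in \cite{GKLMRR}, or adapt its original proof, as in \cite{Al2}. Our purpose is to give a simpler proof.

\subsection{Strategy of the proofs}\

The proof in \cite{Qiu} starts from the theorem of \cite{GHSWY}. It covers one fiber by translates of the given open sets and constructs a sequence of points, each tracking the one before. To keep these points near the fiber, the induction carries a second family of polynomial conditions in the factor, which calls for recurrence theorems for nilsystems. Families with both linear and non-linear members need a further, nested induction.

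We induct on a different statement (Theorem \ref{replace}). \emph{If $U\subset V$ are open and $\pi(U)=\pi(V)$, then a polynomial pattern that occurs with $V$ in one position also occurs with $U$ in that position.} The open sets in the other positions are arbitrary.

To see the inductive step, suppose that an open set $W$ is contained in $D(V)=\bigcup_nT^{-n^2}V$ and is non-empty. We want $W$ to meet $D(U)=\bigcup_nT^{-n^2}U$. Cover $X$ by finitely many sets $T^{-a}W$, $a\in F$, and take a maximal $J\subset F$ with $\bigcap_{a\in J}T^{-a}D(V)\neq\emptyset$. This intersection gives a pattern along polynomials $(n+h_a)^2+a$, whose differences are linear. The linear case therefore yields a point $x\in\bigcap_{a\in J}T^{-a}D(U)$. Now $T^bx\in W$ for some $b\in F$, and maximality forces $b\in J$. Hence $T^bx\in W\cap D(U)$.

The general step is the same. It makes no reference to the factor $X_\infty$, and it needs no separate treatment of linear members. Besides textbook topological dynamics, the proof of Theorem \ref{thmB} quotes only the Hales--Jewett theorem, the polynomial van der Waerden theorem, and the basic description of $\RP^{[d]}$ due to Shao and Ye. The last two are also used in \cite{Qiu}.

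The new part is the inductive step just described. The other ideas have the following sources. The ordering of polynomial families is Bergelson's PET-induction \cite{Be87}, with a marked polynomial of top degree as in Leibman \cite{Le05}. Covering by translates is the usual device in topological recurrence, and a maximal finite configuration is used for a different purpose in \cite[Lemma 2.1]{GKLMRR}. Our linear case is a compressed form of the key idea in the proof of \cite[Theorem 4.2]{GHSWY}, which combines minimal points in the space of progressions with multiple recurrence along return times. \'Alvarez \cite{Al1} has already used that idea without the saturation theorem \cite[Theorem 3.2]{GHSWY}. The deduction of Theorem \ref{thmA} from Theorem \ref{thmB} follows \cite{Qiu}.

\subsection{The organization of the paper}\

Section \ref{pre} states the results we quote. Section \ref{secA} deduces Theorem \ref{thmA} from Theorem \ref{thmB}, and Section \ref{secB} proves Theorem \ref{thmB}.

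\section{Preliminaries}\label{pre}

We write $\N=\{1,2,\ldots\}$. For integers $n_1,\ldots,n_r$ and $\alpha\subset\{1,\ldots,r\}$, put $n_\alpha=\sum_{j\in\alpha}n_j$. All constant polynomials are given degree $0$.

\subsection{Topological dynamical systems}\

A \emph{system} $(X,T)$ is a compact metric space with a homeomorphism. It is \emph{minimal} if all orbits are dense, and then finitely many translates of any non-empty open set cover $X$. It is \emph{totally minimal} if $T^k$ is minimal for all $k\in\N$. A point is \emph{minimal} if its orbit closure is minimal. Such a point returns to each of its neighborhoods with bounded gaps. A \emph{factor map} is a continuous equivariant surjection $\phi:X\to Y$. It is \emph{almost one to one} if $\phi^{-1}(\phi(x))=\{x\}$ for all $x$ in a dense $G_\delta$ set.

\begin{lemma}\label{semiopen}
Let $\phi:X\to Y$ be a factor map of minimal systems and let $V\subset X$ be open and non-empty.
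\begin{enumerate}
\item The set $\phi(V)$ has non-empty interior.
\item If $\phi$ is almost one to one, then $\phi^{-1}(U)$ is a dense subset of $V$ for some open $U\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a closed set $K\subset V$ with non-empty interior. Finitely many translates of the closed set $\phi(K)$ cover $Y$, so it has non-empty interior. For (2), take $U=Y\setminus\phi(X\setminus V)$.
\end{proof}

The next result is the classical O-diagram; see \cite[Chapter VI]{dV}.

\begin{theorem}\label{Odiagram}
For every factor map $\pi:X\to Y$ of minimal systems there are minimal systems $X^*,Y^*$, almost one to one factor maps $\sigma:X^*\to X$ and $\tau:Y^*\to Y$, and an open factor map $\pi^*:X^*\to Y^*$ with $\pi\sigma=\tau\pi^*$.
\end{theorem}

\subsection{Regional proximality of higher order}\

Following \cite{HKM}, write $(x,y)\in\RP^{[d]}(X)$ if for every $\delta>0$ there are points $x',y'$ within $\delta$ of $x,y$ respectively, and integers $n_1,\ldots,n_d$, such that $T^{n_\alpha}x'$ and $T^{n_\alpha}y'$ are within $\delta$ of each other for all $\alpha\neq\emptyset$.

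\begin{theorem}[{\cite[Theorems 3.2 and 3.3]{SY}}]\label{SY}
Let $(X,T)$ be minimal and $d\in\N$. Then $\RP^{[d]}(X)$ is a closed invariant equivalence relation. If $(x,y)\in\RP^{[d]}(X)$ and $U$ is a neighborhood of $y$, then there are integers $n_1,\ldots,n_{d+1}$ with $T^{n_\alpha}x\in U$ for all $\alpha\neq\emptyset$.
\end{theorem}

Put $\RP^{[\infty]}(X)=\bigcap_d\RP^{[d]}(X)$, and let $\pi:X\to X_\infty=X/\RP^{[\infty]}(X)$ be the quotient map.

\begin{cor}\label{IP}
Let $(X,T)$ be minimal, let $U\subset X$ be open, and suppose $\pi(x)\in\pi(U)$. For all $r,L\in\N$ there are $n_1,\ldots,n_r\in L\Z$ with $T^{n_\alpha}x\in U$ for all $\alpha\neq\emptyset$.
\end{cor}

\begin{proof}
Theorem \ref{SY} gives $rL$ integers all of whose non-empty subsums $m$ satisfy $T^mx\in U$. Split them into $r$ blocks of length $L$. Each block has a non-empty subsum divisible by $L$. Take these subsums as $n_1,\ldots,n_r$.
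\end{proof}

\subsection{Nilsystems}\

This subsection is needed only for Theorem \ref{thmA}. A \emph{nilsystem} is a translation on $G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. Its Haar measure has full support, and is ergodic if the system is minimal \cite[Chapter 11]{HK}. In particular, a totally minimal nilsystem is totally ergodic.

\begin{theorem}[{\cite{HKM}, \cite{SY}, \cite[Theorem 3.6]{DDMSY}}]\label{structure}
If $(X,T)$ is minimal, then $X_\infty$ is an inverse limit of minimal nilsystems.
\end{theorem}

\begin{theorem}[\cite{FK05}]\label{FK}
Let $(Z,\mu,T)$ be a totally ergodic invertible probability preserving system, let $p_1,\ldots,p_d$ be independent integer polynomials, and let $f_1,\ldots,f_d\in L^\infty(\mu)$. Then
\[
\frac1N\sum_{n=0}^{N-1}\prod_{i=1}^d f_i\circ T^{p_i(n)}\longrightarrow\prod_{i=1}^d\int f_i\,d\mu
\quad\text{in }L^2(\mu).
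\]
\end{theorem}

\subsection{Linear and polynomial recurrence}

\begin{theorem}[Hales--Jewett \cite{HJ}]\label{HJ}
For all $d,K\in\N$ there is $r\in\N$ with the following property. For every $K$-coloring of $\{1,\ldots,d\}^r$ there are a non-empty $\alpha\subset\{1,\ldots,r\}$ and letters $e_j$, $j\notin\alpha$, such that the $d$ words which are constant on $\alpha$ and equal to $e_j$ at each $j\notin\alpha$ have the same color.
\end{theorem}

\begin{theorem}[Polynomial van der Waerden theorem \cite{BL96}]\label{BL}
Let $(X,T)$ be minimal, let $G\subset X$ be open and non-empty, and let $q_1,\ldots,q_d$ be integer polynomials vanishing at $0$. Then $G\cap\bigcap_iT^{-q_i(n)}G\neq\emptyset$ for some $n\in\N$.
\end{theorem}

\begin{cor}\label{many}
Let $(X,T)$ be minimal, let $V_1,\ldots,V_d\subset X$ be open, and let $p_1,\ldots,p_d$ be any integer polynomials. If $\bigcap_iT^{-p_i(n)}V_i\neq\emptyset$ for one $n\in\Z$, then this holds for infinitely many $n\in\N$.
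\end{cor}

\begin{proof}
Suppose $G=\bigcap_iT^{-p_i(m)}V_i\neq\emptyset$ and let $k\in\N$. Theorem \ref{BL}, applied to the polynomials $p_i(m+kn)-p_i(m)$, gives $n\geq1$ with $\bigcap_iT^{-p_i(m+kn)}V_i\neq\emptyset$. Here $m+kn\geq m+k$, and $k$ is arbitrary.
\end{proof}

\subsection{A lemma of Glasner}\

The following lemma is from \cite{Gl94}. We recall its proof, which uses only the standard facts about idempotents in enveloping semigroups \cite{Au,HS}.

\begin{lemma}\label{Glasner}
Let $(X,T)$ be minimal, let $c_0,\ldots,c_d\in\Z$, and put $S=T^{c_0}\times\ldots\times T^{c_d}$. Then the $S$-minimal points are dense in
\[
N=\overline{\{S^n(x,\ldots,x):x\in X,\ n\in\Z\}}\subset X^{d+1}.
\]
\end{lemma}

\begin{proof}
Let $\Z^2$ act on $X^{d+1}$ by $S$ and $T\times\ldots\times T$, and let $E'$ be the enveloping semigroup of this action. Then $E'\subset E^{d+1}$, where $E$ is the enveloping semigroup of $(X,T)$. Fix $x\in X$ and a minimal idempotent $u\in E$ with $ux=x$. The idempotent $\bar u=(u,\ldots,u)$ belongs to $E'$, so there is a minimal idempotent $v\in E'$ with $v\bar u=\bar uv=v$. Since $u$ is minimal, every coordinate of $v$ equals $u$. Thus $v$ fixes $(x,\ldots,x)$, and the $\Z^2$-orbit closure of this point, which is $N$, is minimal. The $S$-minimal points of $N$ form a non-empty $\Z^2$-invariant set, so they are dense.
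\end{proof}

\section{Proof of Theorem \ref{thmA} assuming Theorem \ref{thmB}}\label{secA}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $p_0=0$ and let $V_0,\ldots,V_d\subset X$ be open and non-empty. In the diagram \eqref{diagram} put $V_i^*=\sigma^{-1}(V_i)$. The sets $\pi^*(V_i^*)$ are open and non-empty. By Lemma \ref{semiopen}(2) and Theorem \ref{structure}, there are a factor map $\psi$ from $X_\infty$ onto a nilsystem $Z$ and non-empty open sets $O_i\subset Z$ with
\[
(\psi\tau)^{-1}(O_i)\subset\pi^*(V_i^*),\qquad 0\leq i\leq d.
\]
As a factor of $X$, the nilsystem $Z$ is totally minimal, hence totally ergodic for its Haar measure $\mu$. By Theorem \ref{FK}, the averages of $\mu\big(\bigcap_{i=0}^dT^{-p_i(n)}O_i\big)$ tend to $\prod_{i=0}^d\mu(O_i)>0$. So for some $m$ we have $\bigcap_{i=0}^dT^{-p_i(m)}O_i\neq\emptyset$, and therefore
\[
\bigcap_{i=0}^d\pi^*\big(T^{-p_i(m)}V_i^*\big)\neq\emptyset .
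\]
By independence, the polynomials $p_i(n+m)-p_i(m)$, $1\leq i\leq d$, are distinct and non-constant. Theorem \ref{thmB} gives $n$ with $\bigcap_{i=0}^dT^{-p_i(n+m)}V_i^*\neq\emptyset$. Applying $\sigma$, we see that $V_0$ meets the open set
\begin{equation}\label{dense}
\bigcup_{n\in\Z}\ \bigcap_{i=1}^dT^{-p_i(n)}V_i .
\end{equation}
Since $V_0$ is arbitrary, this set is dense. The intersection of the sets \eqref{dense}, over all non-empty $V_1,\ldots,V_d$ in a countable base of $X$, is the required dense $G_\delta$ set.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

\subsection{The PET-induction}\

A \emph{family} is a list $P=(p_0;p_1,\ldots,p_d)$ of integer polynomials, $d\geq0$, such that $p_0-p_i$ is non-constant for every $i\geq1$. We call $p_0$ the \emph{marked} member. The other members need not be distinct.

For an integer polynomial $q$, let $P-q$ be the family obtained by subtracting $q$ from every member. Call $P$ \emph{standard} if $\deg p_0\geq\deg p_i$ for all $i$. For any family $P$, the family $P-p_j$ is standard when $j$ is chosen to maximize $\deg(p_0-p_j)$.

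The \emph{weight} of $P$ is the sequence $(w_1,w_2,\ldots)$, where $w_k$ is the number of distinct leading coefficients among the members of degree $k$. Two weights are compared at the largest index where they differ. This is a well-ordering of the weights.

\begin{lemma}\label{PET}
Let $P$ be a standard family with $\deg p_0\geq2$, and let $I=\{i:\deg p_i\geq1\}$. There is $M\in\N$ with the following property. Let $J\subset\Z$ be finite, and let $h_a$, $a\in J$, be integers with $|h_a-h_b|>M$ for $a\neq b$. Then for each $a\in J$ the polynomials
\begin{equation}\label{derived}
p_{i,b}(n)=p_i(n+h_b)+b,\qquad (i,b)\in I\times J,
\end{equation}
with $p_{0,a}$ marked, form a family $P_a$. Moreover, for some $q$ the family $P_a-q$ is standard and has smaller weight than $P$.
\end{lemma}

\begin{proof}
Put $s=\deg p_0$. Since $s\geq2$, the polynomial $p_0(n+h)-p_0(n+h')$ is non-constant whenever $h\neq h'$. So for each $i$ at most one integer $h$ makes $p_0(n+h)-p_i(n)$ constant. Let $M$ bound the absolute values of these integers. Then $p_{0,a}-p_{i,b}$ is non-constant for $b\neq a$. It is also non-constant for $b=a$ and $i\neq0$, because $P$ is a family. Thus $P_a$ is a family.

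Note that $p_{i,b}$ has the same leading term as $p_i$. Suppose first that all $p_i$, $i\in I$, have the same leading term. Choose a member $q$ of $P_a$ such that $P_a-q$ is standard. All members of $P_a-q$ have degree less than $s$, so the weight has decreased.

Otherwise, among the $p_i$, $i\in I$, whose leading term differs from that of $p_0$, choose $p_j$ of least degree $k$. Then $\deg p_i\geq k$ for all $i\in I$. Put $q=p_{j,a}$. We have $\deg(p_{0,a}-q)=s$, so $P_a-q$ is standard. In degrees above $k$ it has the same leading coefficients as $P$. In degree $k$ the leading coefficients are all shifted by that of $p_j$, and the one that becomes zero is lost. So $w_k$ drops by one, and the weight has decreased.
\end{proof}

\subsection{A stronger result}

\begin{theorem}\label{replace}
Let $(X,T)$ be minimal, let $\pi:X\to X_\infty$ be the quotient map, and let $U\subset V$ be open subsets of $X$ with $\pi(U)=\pi(V)$. Let $(p_0;p_1,\ldots,p_d)$ be a family and let $V_1,\ldots,V_d\subset X$ be open. If
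\[
T^{-p_0(n)}V\cap\bigcap_{i=1}^dT^{-p_i(n)}V_i\neq\emptyset\quad\text{for some }n\in\Z,
\]
then
\[
T^{-p_0(n)}U\cap\bigcap_{i=1}^dT^{-p_i(n)}V_i\neq\emptyset\quad\text{for some }n\in\Z.
\]
\end{theorem}

Fix $X$, $U$ and $V$ until this theorem is proved. Call a family \emph{good} if the implication holds for all open $V_1,\ldots,V_d$. Passing from $P$ to $P-q$ only moves each intersection by $T^{q(n)}$. Hence $P$ is good if and only if $P-q$ is good, and it suffices to treat standard families.

\subsection{The first step: linear families}

\begin{lemma}\label{linear}
Every family whose members have degree at most $1$ is good.
\end{lemma}

\begin{proof}
The case $d=0$ is clear, so let $d\geq1$. After subtracting $p_0$ and absorbing constant terms into the sets $V_i$, we may assume that $p_i(n)=c_in$, where $c_0=0$ and $c_1,\ldots,c_d$ are non-zero integers. Let $S$ and $N$ be as in Lemma \ref{Glasner}. The hypothesis says that $N$ meets $B=V\times V_1\times\ldots\times V_d$, and the conclusion says that $N$ meets $U\times V_1\times\ldots\times V_d$.

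Choose an $S$-minimal point $z=(z_0,\ldots,z_d)\in N\cap B$, and put $H=\{h\in\Z:S^hz\in B\}$. There is $K$ such that $H$ meets every interval of $K$ integers. Take $r$ from Theorem \ref{HJ}. Since $\pi(z_0)\in\pi(V)=\pi(U)$, Corollary \ref{IP} gives multiples $n_1,\ldots,n_r$ of $c_1\cdots c_d$ with $T^{n_\alpha}z_0\in U$ for all $\alpha\neq\emptyset$.

Color each word $e\in\{1,\ldots,d\}^r$ by some $b\in\{1,\ldots,K\}$ for which $b+\sum_{j=1}^rn_j/c_{e_j}\in H$. Let $\alpha$ and $(e_j)_{j\notin\alpha}$ be given by Theorem \ref{HJ}, with common color $b$. Put $m=n_\alpha$ and $h=b+\sum_{j\notin\alpha}n_j/c_{e_j}$. Then for $1\leq i\leq d$ we have $h+m/c_i\in H$. Reading off the $i$-th coordinate of $S^{h+m/c_i}z$ gives $T^{m+c_ih}z_i\in V_i$. Therefore the point
\[
(T\times\ldots\times T)^mS^hz=(T^mz_0,\,T^{m+c_1h}z_1,\ldots,T^{m+c_dh}z_d)
\]
of $N$ lies in $U\times V_1\times\ldots\times V_d$.
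\end{proof}

\subsection{Proofs of Theorems \ref{replace} and \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{replace}]
Let $P$ be a standard family, and assume that all standard families of smaller weight are good. By Lemma \ref{linear} we may assume $\deg p_0\geq2$. Let $I$ and $M$ be as in Lemma \ref{PET}. For $E\in\{U,V\}$ put
\[
A_n(E)=T^{-p_0(n)}E\cap\bigcap_{i\in I\setminus\{0\}}T^{-p_i(n)}V_i,
\qquad
D(E)=\bigcup_{n\in\Z}A_n(E).
\]
These sets are open, and $D(U)\subset D(V)$. The polynomials $p_i$ with $i\notin I$ are constant, so the hypothesis says that the open set
\[
W=D(V)\cap\bigcap_{i\notin I}T^{-p_i(0)}V_i
\]
is non-empty. It suffices to show that $W$ meets $D(U)$.

\medskip
\noindent\textbf{Step 1: a maximal intersection.}
Choose a finite $F\subset\Z$ with $\bigcup_{a\in F}T^{-a}W=X$. Let $J\subset F$ be maximal under inclusion subject to
\[
\bigcap_{a\in J}T^{-a}D(V)\neq\emptyset .
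\]
By Corollary \ref{many}, a non-empty open subset of $T^{-a}D(V)$ meets $T^{-a}A_h(V)$ for infinitely many $h$. We use this to shrink the intersection above for each $a\in J$ in turn. This gives integers $h_a$, any two more than $M$ apart, such that
\[
\bigcap_{a\in J}T^{-a}A_{h_a}(V)\neq\emptyset .
\]

\medskip
\noindent\textbf{Step 2: replacing $V$ by $U$.}
In the notation \eqref{derived}, we have shown that the set
\[
\bigcap_{a\in J}T^{-a}A_{n+h_a}(V)
=\bigcap_{a\in J}\Big(T^{-p_{0,a}(n)}V\cap\bigcap_{i\in I\setminus\{0\}}T^{-p_{i,a}(n)}V_i\Big)
\]
is non-empty for $n=0$. By Lemma \ref{PET} and the inductive hypothesis, every family $P_a$ is good. So we may replace the $|J|$ displayed copies of $V$ by $U$, one at a time, and after each replacement the intersection is still non-empty for some $n$. In the end we obtain an integer $n$ and a point
\[
x\in\bigcap_{a\in J}T^{-a}A_{n+h_a}(U)\subset\bigcap_{a\in J}T^{-a}D(U).
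\]

\medskip
\noindent\textbf{Step 3: using maximality.}
Choose $b\in F$ with $T^bx\in W$. Both $D(U)$ and $W$ are contained in $D(V)$, so $x\in T^{-a}D(V)$ for every $a\in J\cup\{b\}$. By maximality, $b\in J$. Hence $T^bx\in W\cap D(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let \eqref{diagram} be the diagram given by Theorem \ref{Odiagram}. Let $p_i$ and $V_i$ be as in the statement, and put $p_0=0$. By Lemma \ref{semiopen}(2) there are open sets $U_i\subset X$ such that $\sigma^{-1}(U_i)$ is a dense subset of $V_i$. As $\pi^*$ is open and continuous, $\pi^*(\sigma^{-1}(U_i))$ is open and dense in the open set $\pi^*(V_i)$. Hence $\bigcap_{i=0}^d\pi^*(\sigma^{-1}(U_i))$ is open and non-empty. Its image under $\tau$ lies in $\bigcap_{i=0}^d\pi(U_i)$. By Lemma \ref{semiopen}(1), the latter set contains a non-empty open set $O$.

Put $V=\pi^{-1}(O)$. Then $\pi(U_i\cap V)=O=\pi(V)$ for every $i$. The set $\bigcap_{i=0}^dT^{-p_i(n)}V$ is non-empty for $n=0$. All differences $p_i-p_j$ with $i\neq j$ are non-constant, so any $p_i$ may be marked. We apply Theorem \ref{replace} for $i=0,\ldots,d$ in turn, replacing the $i$-th copy of $V$ by $U_i\cap V$. This gives
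\[
\bigcap_{i=0}^dT^{-p_i(n)}U_i\neq\emptyset
\]
for some $n\in\Z$, and hence for infinitely many $n\in\N$ by Corollary \ref{many}. For each such $n$, the preimage of this set under $\sigma$ is a non-empty subset of $\bigcap_{i=0}^dT^{-p_i(n)}V_i$.
\end{proof}

\end{document}
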